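\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exam}{Example}
\newcommand{\In}{\mathit{In}}
\newcommand{\Child}{\mathit{Child}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}
\title{Function Computation Over a Rooted Directed Tree\\ Beyond the Markov Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodes of a tree observe correlated sources and the root must compute a function of them. Sefidgaran and Tchamkerten showed that if the sources are Markov on the tree, then for every function their inner and outer bounds meet and the rate region is given by one graph entropy per edge. This paper replaces the Markov property by a strictly weaker condition that is necessary and sufficient for this conclusion.

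A new outer bound then gives converses for arbitrary codes. For positive distributions with nonconstant sources, the cut-set bound is tight for every function if and only if the sources are Markov. Otherwise, the worst-case excess rate per edge equals a conditional mutual information to first order. Finally, the minimum weighted sum rate of every symmetric function is found exactly on an open set of distributions that contains almost every Markov one.
\end{abstract}

\section{Introduction}
Let each node $u$ of a tree observe a memoryless source $X_u$ and send one message towards the root, which must recover a function $f$ of all the sources with vanishing error probability. Cutting the edge out of $u$ shows that its rate is at least a conditional graph entropy $\rho_u$. The main result of Sefidgaran and Tchamkerten \cite[Theorem~3]{ST} says that, if the sources are Markov on the tree, their inner bound attains all the $\rho_u$ at once, whatever the function. We determine how far this result extends and what replaces it when it fails.

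First, we show that its conclusion holds if and only if the sources are \emph{essentially Markov} (Theorem~\ref{th:main}). This condition is strictly weaker than the Markov property, and the equivalence needs no assumption on the distribution. Second, we show that under a connectivity condition on the support, no other coding scheme enlarges this class of sources (Theorem~\ref{th:any}). Third, for positive distributions close to Markov, we find the minimum weighted sum rate exactly for a class of functions that generically includes all symmetric ones (Theorem~\ref{th:sum}). Fourth, we find the worst-case loss with respect to the $\rho_u$, with the optimal leading constant (Theorem~\ref{th:gap}).

Two questions remain open. When the distribution has zeros and the connectivity condition fails, we do not classify the sources for which other schemes attain the $\rho_u$ for every function. We also do not find the whole rate region for arbitrary sources, which includes the unsolved modulo-sum problem of \cite{KM}.

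\subsection*{Related Works}
\subsubsection*{\sc Zero-error probability}
Trees were studied by Appuswamy et al.\ \cite{AFKZ} and by Kowshik and Kumar \cite{KK}; see also Huang et al.\ \cite{HTYG}. The partial results $F_u$ used below are the equivalence classes that appear in these works.

\subsubsection*{\sc Asymptotic zero-error probability}
The theorem of \cite{ST} contains the point-to-point result of Orlitsky and Roche \cite{OR} and results for conditionally independent sources \cite{GP} and Markov cascades \cite{CSE,STc}. Feizi and M\'edard \cite{FM} give bounds for trees through graph colorings.

For networks without relays, Han and Kobayashi \cite{HK} and Watanabe \cite{W} ask which functions require the Slepian--Wolf rates for all positive sources. We instead classify the sources and let the function vary. Conditions under which Slepian--Wolf coding is optimal for a modulo sum appear in \cite[Problem~16.23]{CK} and \cite{NW}, and Tsujino and Watanabe \cite{TW} recently showed that the binary condition is necessary. Theorem~\ref{th:sum} is a result of this kind for networks with relays.

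Our converses use the telescoping identity \cite[Lemma~17.12]{CK} as in one-way secret key agreement \cite{AC}. Chitambar, Fortescue, and Hsieh \cite{CFH} studied similar equality conditions in that setting. For the relay channel, El Gamal, Gohari, and Nair \cite{EGN} improved the cut-set bound by related methods.

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:prob} states the problem. Section~\ref{sec:res} contains the results and Section~\ref{sec:proofs} their proofs. Auxiliary statements are proved in the Appendix.

\section{Preliminaries: tree, support graph, and graph entropy}\label{sec:pre}
Alphabets are finite, logarithms are natural, and $\|\cdot\|$ is the $\ell_1$ norm. A \emph{value} of a random variable is one of positive probability, and ``is a function of'' is meant almost surely.

The tree has vertex set $\cV$ and root $r$. A node $u\ne r$ points to $u_{out}$. We write $\In(u)$ for the incoming neighbors of $u$, and $\Child(u)$ for the subtree rooted at $u$, including $u$. A \emph{relay} is a node that is neither a leaf nor the root. \emph{Siblings} are distinct nodes that point to the same node.

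The sources $X_{\cV}$ have distribution $p$, which is called \emph{positive} if it has no zero on the product of the alphabets. Put
\[
A_u=X_{\Child(u)},\qquad Z_u=X_{\Child(u)^c},
\]
so that $Z_r$ is constant, and define
\[
\delta_u=I(A_u;Z_u|X_{u_{out}}),\qquad \delta=\max_{u\neq r}\delta_u .
\]
The \emph{Markov property} of \cite{ST} requires that, given any $X_v$, the sources in the different components of the tree with $v$ removed be independent. It is equivalent to $\delta=0$.

\begin{definition}[Support Graph]
The support graph $\Sigma(Y,Z)$ is the bipartite graph on the values of $Y$ and the values of $Z$ in which $y$ and $z$ are adjacent if $p(y,z)>0$. A value $y$ is a \emph{cut value} of $(Y,Z)$ if two of its neighbors are joined by no path that avoids $y$.
\end{definition}

Let $J_u$ be the component of $\Sigma(A_u,Z_u)$ that contains the realized pair. This is the G\'acs--K\"orner common part \cite{GK}. It is a function of $A_u$ and also of $Z_u$.

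We write $f$ for both the function and the random variable $f(X_{\cV})$. By \cite{OR}, the conditional graph entropy $\rho_u=H(G_{A_u|Z_u})$ equals
\begin{equation}\label{eq:rho}
\rho_u=\min\{I(W;A_u|Z_u):\ W-A_u-Z_u,\ H(f|W,Z_u)=0\}.
\end{equation}
We set $\rho=(\rho_u)_{u\ne r}$.

The \emph{partial result} at $u$ is $F_u=f(A_u,\cdot)$, viewed as a map on the whole product alphabet of $Z_u$. If $f$ depends only on $A_u$, in particular if $u=r$, we identify $F_u$ with $f$. Changing the blocks $A_u$, $u\in\In(v)$, one at a time shows that $F_v$ is a function of $(X_v,F_{\In(v)})$.

\section{Problem formulation}\label{sec:prob}
Bold letters denote $n$ i.i.d.\ copies. In a code of rates $R=(R_u)_{u\ne r}$, node $u$ sends a message $M_u$ that is a function of $(\mathbf X_u,M_{\In(u)})$ and takes at most $e^{nR_u}$ values. The root estimates the $n$ values of $f$ from $(\mathbf X_r,M_{\In(r)})$. The \emph{rate region} $\cR$ is the closure of the set of $R$ for which the block error probability can be made to vanish as $n\to\infty$.

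It is shown in \cite[Theorems~1 and~2]{ST} that
\begin{equation}\label{eq:chain}
\cR_{\rm in}\subseteq\cR\subseteq\cR_{\rm cut}\subseteq\cR_{\rm edge},
\end{equation}
where the three bounds are as follows.
\begin{itemize}
\item $\cR_{\rm edge}$ is the set of $R$ with $R_u\ge\rho_u$ for all $u\ne r$.
\item $\cR_{\rm cut}$ is the cut-set bound. For every union $\mathcal U$ of subtrees $\Child(u)$, $u\neq r$, the rates leaving $\mathcal U$ sum to at least $H(G_{X_{\mathcal U}|X_{\mathcal U^c}})$, defined as in \eqref{eq:rho}.
\item For $\cR_{\rm in}$, each node $u\ne r$ draws a finite-valued $W_u$ from $L_u=(X_u,W_{\In(u)})$ using private randomness, in such a way that $H(f|X_r,W_{\In(r)})=0$.\footnote{In \cite{ST} this condition is written with independent sets. To obtain that form, label each value of $W_u$ by the set of values of $L_u$ that can produce it.} Then $\cR_{\rm in}$ is the convex hull, over all such choices, of the $R$ with
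\begin{equation}\label{eq:in}
\sum_{u\in\cS}R_u\ge I(L_{\cS};W_{\cS}|X_v,W_{\In(v)\setminus\cS}),\qquad v\in\cV,\quad \varnothing\ne\cS\subseteq\In(v).
\end{equation}
\end{itemize}
In this notation, \cite[Theorem~3]{ST} says that under the Markov property the four regions in \eqref{eq:chain} coincide for every $f$.

\section{Results}\label{sec:res}
The first result is an outer bound that couples the rates entering a relay with the rate leaving it.

\begin{theorem}[Outer Bound]\label{th:outer}
Let $v$ be a relay, let $\varnothing\ne\cS\subseteq\In(v)$, and put $Y=(X_v,A_{\In(v)\setminus\cS})$. Suppose that $p$ is positive or that $f$ depends only on $A_v$. For every $R\in\cR$ there is a $U$ with $U-A_v-Z_v$, taking at most one more value than $A_v$, such that
\begin{align*}
\sum_{u\in\cS}(R_u-\rho_u)&\ge I(U;Z_v|Y)+I(F_v;Y|U,Z_v),\\
R_v-\rho_v&\ge I(U;A_v|F_v,Z_v).
\end{align*}
\end{theorem}

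The main result involves the following condition. It allows a subtree to discard part of its data, provided that the rest of the network knows this part and that the discarded part is of no use for compression.

\begin{definition}[Essential Markov Property]
The sources are \emph{essentially Markov} if there are random variables $B_u$, $u\in\cV$, such that
\begin{itemize}
\item[(E1)] $B_u$ is a function of $(X_u,B_{\In(u)})$, and hence of $A_u$;
\item[(E2)] $B_u-X_{u_{out}}-Z_u$ is a Markov chain for $u\ne r$;
\item[(E3)] $A_u$ is a function of $(B_u,J_u)$, and $\Sigma(B_u,J_u)$ is a forest.
\end{itemize}
\end{definition}
There are finitely many candidates for the $B_u$, up to relabeling. Markov sources satisfy the definition with $B_u=A_u$.

\begin{theorem}\label{th:main}
For any tree and any distribution $p$, the four regions in \eqref{eq:chain} coincide for every function $f$ if and only if the sources are essentially Markov.
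\end{theorem}

\begin{exam}\label{ex}
On the cascade $1\to2\to3$, let $(X_2,X_3)$ be any pair with a cut value $y_0$. For instance, let $X_3$ be uniform on $\{1,\dots,m\}$, $m\geq 2$, let $X_2$ be $X_3$ plus an independent fair bit, and take $y_0=2$. Remove $y_0$ from $\Sigma(X_2,X_3)$, pick a component that contains a neighbor of $y_0$, and let $X_1$ indicate whether $X_3$ lies in it.

Given $X_2=y_0$, the source $X_1$ is a nonconstant function of $X_3$, so the Markov property fails. Now take $B_1$ constant, $B_2=X_2$, and $B_3=(X_2,X_3)$. Only (E3) at node $2$ needs checking. The graph $\Sigma(A_2,Z_2)$ is $\Sigma(X_2,X_3)$ with $y_0$ split into two vertices that lie in different components. So $(B_2,J_2)$ determines $A_2$, and $y_0$ is the only value of $B_2$ with more than one neighbor in $\Sigma(B_2,J_2)$. Hence the sources are essentially Markov.
\end{exam}

The necessity part of Theorem~\ref{th:main} concerns the inner bound. The next theorem concerns all codes. Call the tree \emph{reduced} if every node $u\neq r$ with a constant source has at least two incoming neighbors.

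\begin{theorem}\label{th:any}
\begin{itemize}
\item[a.] Suppose that $(X_v,Z_v)$ has no cut value for any relay $v$. Then $\cR=\cR_{\rm edge}$ for every $f$ if and only if the Markov property holds.
\item[b.] Suppose that $p$ is positive and the tree is reduced. Then $\cR=\cR_{\rm cut}$ for every $f$ if and only if the Markov property holds.
\end{itemize}
\end{theorem}

Example~\ref{ex} shows that, on the cascade, no weaker condition on $(X_2,X_3)$ would do in part a. Part b settles all positive distributions. Indeed, a leaf with a constant source can be deleted, and a relay with a constant source and one incoming neighbor can be replaced by a single edge carrying the smaller of its two rates.

We turn to positive distributions that are not Markov. Taking $W_u=F_u$ in \eqref{eq:in} shows that $R\in\cR$ whenever
\begin{equation}\label{eq:dec}
\sum_{u\in\cS}R_u\ge H(F_{\cS}|F_{\In(v)\setminus\cS},X_v),\qquad v\in\cV,\quad\varnothing\ne\cS\subseteq\In(v).
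\end{equation}
In this scheme every node decodes its incoming partial results and computes its own.

\begin{definition}[Separating Node]
Let $p$ be positive and $\sigma>0$. A non-leaf node $v$ is \emph{$\sigma$-separating} if the following hold.
\begin{itemize}
\item[(S1)] If $v\neq r$, then for any values $a\neq b$ of $F_v$ there is a $z$ with
$\|p_{X_v|F_v=a,Z_v=z}-p_{X_v|F_v=b,Z_v=z}\|\ge\sigma$.
\item[(S2)] For any $u\in\In(v)$ and any values $a\ne b$ of $F_u$ there is a $y$ with
$\|p_{F_v|F_u=a,X_v=y}-p_{F_v|F_u=b,X_v=y}\|\ge\sigma$.
\end{itemize}
\end{definition}

Given weights $\lambda_u>0$, order each $\In(v)$ by nondecreasing weight, and let $\mathcal P(u)$ be the set of siblings that precede $u$.

\begin{theorem}\label{th:sum}
Fix the tree, the alphabets, and $\alpha,\sigma>0$. There is a $c>0$ with the following property. If $\min p\ge\alpha$, every non-leaf node is $\sigma$-separating, and $\delta\le c\,\lambda_{\min}/\lambda_{\max}$, then
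\begin{equation}\label{eq:sum}
\min_{R\in\cR}\sum_{u\ne r}\lambda_uR_u=\sum_{u\ne r}\lambda_uH(F_u|X_{u_{out}},F_{\mathcal P(u)}).
\end{equation}
\end{theorem}
For unit weights, the right-hand side is $\sum_vH(F_{\In(v)}|X_v)$.

\begin{corollary}\label{cor}
Fix the tree, a common source alphabet, and the weights. There is an open subset of the simplex of all distributions on which \eqref{eq:sum} holds for every symmetric $f$. It contains almost every Markov distribution, with respect to Lebesgue measure on the root marginal and the transition matrices.
\end{corollary}

Finally, define the worst-case excess rate per edge by
\[
\gamma(p)=\max_f\ \min\{t\ge0:\ (\rho_u+t)_{u\ne r}\in\cR\}.
\]

\begin{theorem}\label{th:gap}
Fix $\alpha>0$, the tree, and alphabets with at least two letters at each relay. There is a $C<\infty$ such that every $p$ with $\min p\ge\alpha$ satisfies
\[
\frac{\delta}{1+C\delta}\le\gamma(p)\le\delta .
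\]
\end{theorem}

\section{Proofs}\label{sec:proofs}
In converse arguments we fix a sequence of codes of rates $R$ with vanishing error probability. The resulting bounds on $R$ are closed conditions, so they extend to all of $\cR$. Put
\[
s_u=\tfrac1nH(M_u|\bF_u,\bZ_u).
\]
We use three lemmas, proved in Appendix~\ref{app:lem}. The first is a form of the converse in \cite{OR}, and the third is the usual tensorization of strong data processing \cite{AG}.

\begin{lemma}\label{lem:edge}
For $u\ne r$ we have $H(M_u|\bZ_u)\ge n\rho_u-o(n)$. If $p$ is positive or $f$ depends only on $A_u$, then
\[
\rho_u=H(F_u|Z_u),\qquad H(\bF_u|M_u,\bZ_u)=o(n),\qquad s_u\le R_u-\rho_u+o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:single}
Let $(\bA,\bO,\bO')$ be i.i.d.\ copies of $(A,O,O')$. Let $F$ be a function of $A$, and let $M$ be a function of $\bA$ with $H(\bF|M,\bO')\le n\varepsilon$. There are $U$ and $T$ such that $T-A-(O,O')$, both $U$ and $F$ are functions of $T$, and
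\begin{align}
I(T;A|F,O')&\le\tfrac1nH(M|\bF,\bO'),\label{eq:a}\\
\tfrac1nH(\bF|M,\bO)&\le I(T;O'|U)-I(T;O|U)+\varepsilon,\label{eq:b}\\
\tfrac1nI(M;\bO'|\bO)&\ge I(U;O'|O)+I(F;O|U,O')-\varepsilon.\label{eq:c}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:sdpi}
Suppose that $I(T;O|K)\le\eta I(T;A|K)$ whenever $T-(A,K)-O$. Then $I(M;\bO|\bK)\le\eta H(M|\bK)$ for every function $M$ of $\bA$. The hypothesis holds with $\eta=1-\alpha$ if some value $\omega$ of $O$ has $p(\omega|a,k)\ge\alpha$ for all values $(a,k)$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:outer}]
The message $M_v$ is a function of $(M_{\cS},\bY)$. For $u\in\cS$, the variables $\bY$, $\bZ_v$, and $M_{\cS\setminus\{u\}}$ are functions of $\bZ_u$. Hence
\[
n\sum_{u\in\cS}R_u\ge I(M_{\cS};\bZ_v|\bY)+H(M_{\cS}|\bY,\bZ_v)
\ge I(M_v;\bZ_v|\bY)+\sum_{u\in\cS}H(M_u|\bZ_u).
\]
Apply Lemma~\ref{lem:edge}, and Lemma~\ref{lem:single} with $(A,F,M,O,O')=(A_v,F_v,M_v,Y,Z_v)$. Then \eqref{eq:c} and \eqref{eq:a} give the two bounds up to $o(1)$. Each right-hand side is a constant plus the average of a continuous function of the law of $A_v$ given $U$. The support lemma \cite{CK} therefore gives the cardinality bound, and compactness removes the $o(1)$.
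\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
The four regions coincide exactly when $\rho\in\cR_{\rm in}$. Since the nodes randomize independently, the right-hand side of \eqref{eq:in} equals
\begin{equation}\label{eq:in2}
H(W_{\cS}|X_v,W_{\In(v)\setminus\cS})-\sum_{u\in\cS}H(W_u|L_u).
\end{equation}

\subsection*{Sufficiency}
Assume (E1)--(E3), and fix $f$, a node $u\ne r$, and $v=u_{out}$. We first show that the minimum in \eqref{eq:rho} is attained by a channel whose input is $B_u$.

By (E3), the values of $A_u$ are the edges of the forest $\Sigma(B_u,J_u)$. For values $b$ of $B_u$ and $j$ of $J_u$, let $\pi_j(b)$ be the last edge of the path from $b$ to $j$, or a fixed edge at $j$ if there is no such path. For each $j$, independently pass $\pi_j(B_u)$ through an optimal channel for \eqref{eq:rho}, and let $W^*$ be the list of outputs.

Condition on $Z_u$, and let $j'$ be the resulting value of $J_u$. Then $B_u$ is a neighbor of $j'$, so $\pi_{j'}(B_u)=A_u$. For $j\ne j'$, all neighbors of $j'$ lie in one component of the forest with $j$ removed, so $\pi_j(B_u)$ is constant. Thus $W^*$ consists of the optimal output for $A_u$ and of independent noise. With (E2), this gives
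\begin{equation}\label{eq:star}
H(f|W^*,Z_u)=0,\qquad I(W^*;B_u|X_v)=I(W^*;B_u|Z_u)=\rho_u .
\end{equation}
Also by (E2), the law of $B_u$ given $(W^*,Z_u)$ depends only on $(W^*,X_v)$.

We now process the nodes $u\ne r$ one at a time, from the leaves upwards. We maintain a virtual configuration $\tilde X_{\cV}$, initially equal to $X_{\cV}$, such that
\begin{equation}\label{eq:inv}
\tilde X_{\cV}\sim p,\qquad f(\tilde X_{\cV})=f(X_{\cV}).
\end{equation}
Tildes denote functions of the current virtual configuration. At step $u$, node $u$ draws $W_u$ from $\tilde B_u$ through the channel just constructed. Node $v$ then draws $B'_u$ from the law of $B_u$ given $(W^*,X_v)$, evaluated at $W^*=W_u$. Finally, $\tilde A_u$ is replaced by the value determined by $(B'_u,\tilde J_u)$.

Step $u$ changes only coordinates in $\Child(u)$. So just before it we have $\tilde X_u=X_u$, $\tilde X_v=X_v$, and $\tilde B_w=B'_w$ for $w\in\In(u)$. By (E1), node $u$ can indeed obtain $\tilde B_u$ from $L_u$ and its private randomness. The step resamples $\tilde A_u$ from its conditional law given $(W_u,\tilde Z_u)$, and this pair determines $f$. Hence \eqref{eq:inv} is preserved.

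At the end the root knows $\tilde B_r$, which determines $\tilde X_{\cV}$ by (E3). Its randomness is independent of the sources and messages, so $H(f|X_r,W_{\In(r)})=0$. By data processing and \eqref{eq:star},
\[
H(W_u|X_v)-H(W_u|L_u)=I(L_u;W_u|X_v)\le I(\tilde B_u;W_u|X_v)=\rho_u,
\]
where $\tilde B_u$ is the input at step $u$. So \eqref{eq:in2} is at most $\sum_{u\in\cS}\rho_u$, and $\rho\in\cR_{\rm in}$.

\subsection*{Necessity}
Assume that $\rho\in\cR_{\rm in}$ for every $f$. Since $\rho$ is the corner of $\cR_{\rm edge}$, for each $f$ it satisfies \eqref{eq:in} for a single choice of the $W_u$. Put $W_r=f$, and let $\kappa_u(a)$ be the law of $W_u$ given $A_u=a$.

\emph{Step 1: equality conditions.} Take $\cS=\In(v)$ in \eqref{eq:in2} and expand the first entropy by the chain rule, starting with a given $u\in\In(v)$. The messages of the siblings of a node $w$ are generated from $Z_w$, so the term of each $w\neq u$ is at least $H(W_w|Z_w)$. Moreover $H(W_w|L_w)=H(W_w|A_w,W_{\In(w)})$. We obtain
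\[
\sum_{w\in\In(v)}\rho_w\ge I(W_u;Z_u|X_v)+\sum_{w\in\In(v)}\big[I(W_w;A_w|Z_w)+I(W_w;W_{\In(w)}|A_w)\big].
\]
The root's data can be simulated from $(W_w,Z_w)$. So this pair determines $f$, and $I(W_w;A_w|Z_w)\ge\rho_w$. Therefore, for all $u\ne r$,
\begin{equation}\label{eq:eq}
I(W_u;A_u|Z_u)=\rho_u,\qquad I(W_u;Z_u|X_{u_{out}})=0,\qquad I(W_u;W_{\In(u)}|A_u)=0.
\end{equation}
The last equality also holds for $u=r$.

If $f$ depends only on $A_u$, the first equality says that $I(W_u;A_u|f,Z_u)=0$. In that case:
\begin{itemize}
\item[($*$)] If $a$ and $a'$ have a common neighbor in $\Sigma(A_u,Z_u)$, then $\kappa_u(a)$ and $\kappa_u(a')$ are equal when $f(a)=f(a')$, and have disjoint supports otherwise.
\end{itemize}

\emph{Step 2: a dichotomy.} Let $v=u_{out}$. Call a value $y$ of $X_v$ \emph{exceptional} for $u$ if $A_u$ and $Z_u$ are dependent given $X_v=y$. We show that $A_u$ is then a function of $Z_u$ on the event $\{X_v=y\}$.

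Suppose not. Then there are values $z,z'$ of $Z_u$, both with $v$-coordinate $y$, and a value $a_0$ such that
\[
0<p(a_0|z)<1,\qquad p(a_0|z')\ne p(a_0|z).
\]
Take $f=1\{A_u=a_0\}$. By \eqref{eq:eq}, the law of $W_u$ given $z$ and its law given $z'$ both equal $P_{W_u|X_v=y}$. If $p(a_0|z')>0$, then by ($*$) these two laws give the support of $\kappa_u(a_0)$ the masses $p(a_0|z)$ and $p(a_0|z')$, a contradiction.

So $p(a_0|z')=0$, and ($*$) gives $\kappa_u(a')=P_{W_u|X_v=y}$ for any neighbor $a'$ of $z'$. Each sibling $w$ of $u$ has $\rho_w=0$, so by \eqref{eq:eq} the law of $W_w$ given all the sources depends only on $X_v$. Given the sources, the messages $W_{\In(v)}$ are independent. Hence the single configuration $(a',z')$ produces, with positive probability, every value of $W_{\In(v)}$ that can occur with $X_v=y$.

The last equality in \eqref{eq:eq}, applied at $v$, now shows that the law of $W_v$ given $L_v=(y,w_{\In(v)})$ does not depend on $w_{\In(v)}$. So $W_v$ is independent of the sources given $X_v=y$. But $(W_v,Z_v)$ determines $f$, while on $\{Z_u=z\}$ the variable $Z_v$ is constant and $f$ is not. This is again a contradiction.

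\emph{Step 3: the variables $B_u$.} Working upwards from the leaves, put $K_u=(X_u,B_{\In(u)})$. For $u\neq r$, identify two values of $K_u$ if both occur with the same exceptional value of $X_{u_{out}}$. Let $B_u$ be the class of $K_u$ under the equivalence relation so generated, and put $B_r=K_r$. These variables do not depend on $f$.

Condition (E1) is clear. Condition (E2) holds because $B_u$ is constant given an exceptional value, while $A_u$ is independent of $Z_u$ given any other value.

We show by induction that, for every $f$,
\begin{equation}\label{eq:kappa}
\kappa_u(A_u)\text{ is a function of }B_u .
\end{equation}
The law $\kappa_u(A_u)$ is determined by $X_u$ and the $\kappa_w(A_w)$, $w\in\In(u)$, so it is a function of $K_u$. If $a$ occurs with an exceptional $y$, Step 2 gives a value $z$ of $Z_u$ with coordinate $y$ and $p(a|z)=1$. Then $\kappa_u(a)=P_{W_u|Z_u=z}=P_{W_u|X_{u_{out}}=y}$. So $\kappa_u$ respects the identifications, which proves \eqref{eq:kappa}.

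\emph{Step 4: the forest condition.} For $u=r$, apply \eqref{eq:kappa} to the identity function. It shows that $B_r$ determines $A_r$, which is (E3) since $J_r$ is constant.

For $u\ne r$, form the bipartite multigraph in which each value $a$ of $A_u$ is an edge joining $B_u(a)$ to $J_u(a)$. Condition (E3) says that it has no cycle, including cycles of length two. Suppose that $a_1,\dots,a_{2m}$ is a cycle, with
\[
J_u(a_{2i-1})=J_u(a_{2i}),\qquad B_u(a_{2i})=B_u(a_{2i+1}),\qquad a_{2m+1}=a_1,
\]
and with $m$ distinct values of $J_u$. Take $f=1\{A_u=a_1\}$.

Apply ($*$) along a simple path from $a_1$ to $a_2$ in $\Sigma(A_u,Z_u)$. The law $\kappa_u$ changes at the first step and never afterwards, so $\kappa_u(a_1)\ne\kappa_u(a_2)$. By ($*$) again, $\kappa_u$ is constant on every other component. Together with \eqref{eq:kappa}, this gives $\kappa_u(a_2)=\dots=\kappa_u(a_{2m})=\kappa_u(a_1)$, a contradiction.
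\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:any}]
The Markov property is sufficient by Theorem~\ref{th:main}. For necessity we use the following claim, proved in Appendix~\ref{app:path}.

\begin{claim}\label{cl:path}
Let $F=1\{(X,Y)=(x_0,y_0)\}$, where $y_0$ is a value of $Y$ that is not a cut value of $(Y,Z)$. Suppose that $U-(X,Y)-Z$ and
\begin{equation}\label{eq:zero}
I(U;Z|Y)=I(F;Y|U,Z)=I(U;X,Y|F,Z)=0 .
\end{equation}
Then $p(x_0|y_0,z)$ is the same for all neighbors $z$ of $y_0$.
\end{claim}

\emph{Part a.} Assume that $\rho\in\cR$ for every $f$, and let $v$ be a non-leaf node. For the identity function, the cut-set bound gives
\begin{equation}\label{eq:sib}
\sum_{u\in\In(v)}H(A_u|Z_u)\ge H(A_{\In(v)}|X_v,Z_v).
\end{equation}
Expanding the right-hand side by the chain rule, starting with $u$, yields $H(A_u|Z_u)=H(A_u|X_v,Z_v)$ for each $u\in\In(v)$. If $v=r$, this says that $\delta_u=0$.

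If $v$ is a relay, apply Theorem~\ref{th:outer} with $\cS=\In(v)$ and $R=\rho$ to the indicator of each value of $A_v$. This gives \eqref{eq:zero} for $(X,Y,Z)=(A_{\In(v)},X_v,Z_v)$. By Claim~\ref{cl:path}, $A_{\In(v)}-X_v-Z_v$ is a Markov chain. Hence $H(A_u|Z_u)=H(A_u|X_v)$, that is, $\delta_u=0$.

\emph{Part b.} Assume that $\cR=\cR_{\rm cut}$ for every $f$. Let $\alpha=\min p$, $u\ne r$, and $v=u_{out}$.

Suppose first that $v$ is a relay, and put $Y=(X_v,A_{\In(v)\setminus\{u\}})$. Since the tree is reduced, $Y$ is not constant. By positivity, $(Y,Z_v)$ then has no cut value. No cut contains the edges out of both $u$ and $v$, so $\cR_{\rm cut}$ contains a tuple with $R_u=\rho_u$, $R_v=\rho_v$, and all other rates large. Theorem~\ref{th:outer} with $\cS=\{u\}$ and Claim~\ref{cl:path} give $A_u-Y-Z_v$. For $v=r$ this chain is trivial.

Next let $w$ be a sibling of $u$, let $K$ denote the sources outside $\Child(u)\cup\Child(w)$, and take $f=A_u$. The region $\cR_{\rm cut}$ contains a tuple with
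\[
R_u=H(A_u|A_w,K),\qquad R_w=I(A_u;A_w|K),
\]
and all other rates large. The root's output is a function of $(M_u,M_w,\bK)$. By Fano's inequality and Lemma~\ref{lem:sdpi}, any reliable code sequence satisfies
\[
nR_u+o(n)\ge H(\bA_u|M_w,\bK)\ge nH(A_u|K)-(1-\alpha)nR_w .
\]
For the tuple above, this forces $I(A_u;A_w|K)=0$.

Thus $p(a_u|z_u)$ does not change when we alter the block $z_v$, or the block of one sibling. Since $p$ is positive, it depends only on $x_v$. Hence $\delta_u=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:sum}]
The constraints \eqref{eq:dec} form a product of Slepian--Wolf regions. The minimum of $\sum\lambda_uR_u$ over them is attained at the corner given by the order of the weights, and equals the right-hand side of \eqref{eq:sum}. Call this value $\Phi$. The converse rests on the following claim, proved in Appendix~\ref{app:dec}.

\begin{claim}\label{cl:dec}
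There is a $C_0$, depending only on the tree, the alphabets, $\alpha$, and $\sigma$, with the following property. If $\min p\ge\alpha$, $C_0\delta\le1$, and $v$ is $\sigma$-separating, then for $\varnothing\ne\cS\subseteq\In(v)$,
\[
\sum_{u\in\cS}(R_u-s_u)\ge H(F_{\cS}|F_{\In(v)\setminus\cS},X_v)-C_0\delta\sum_{w\ne r}s_w-o(1).
\]
\end{claim}

Take $c=1/(C_0|\cV|)$. By the claim, the numbers $R_u-s_u+C_0\delta\sum_ws_w+o(1)$ satisfy \eqref{eq:dec}. Therefore
\[
\sum_u\lambda_uR_u\ge\Phi+\big(\lambda_{\min}-C_0\delta|\cV|\lambda_{\max}\big)\sum_ws_w-o(1)\ge\Phi-o(1).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor}]
There are finitely many functions up to relabeling of their values. By continuity and Theorem~\ref{th:sum}, it suffices to show that, for a symmetric $f$, almost every Markov distribution satisfies (S1) and (S2) for some $\sigma>0$. For each pair $a\neq b$, failure means that certain rational functions of the parameters all vanish. So it is enough to find, for each pair separately, one positive product distribution for which they do not.

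For (S2), the maps $a$ and $b$ differ at some $z_u$. Let $y$ be its $v$-coordinate, and concentrate the sources in the sibling subtrees near their values in $z_u$. The two conditional laws of $F_v$ are then close to different point masses.

For (S1), give letter $x$ at node $w$ a weight $t_{w,x}>0$, and put
\[
P_a=\sum_{x_{\Child(v)}:\,F_v=a}\ \prod_{w\in\Child(v)}t_{w,x_w}=\sum_yt_{v,y}P_{a,y},
\]
where $P_{a,y}$ does not involve the weights of $v$. The law of $X_v$ given $F_v=a$ and $Z_v$ is $t_{v,y}P_{a,y}/P_a$. If it equals the law for $b$ at all weights, then $P_a/P_b$ does not depend on the weights of $v$. Since $f$ is symmetric, $P_a$ and $P_b$ are invariant under permutations of $\Child(v)$, so the ratio is constant. This is impossible, because $P_a$ and $P_b$ are nonzero and share no monomial.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:gap}]
The rates $R_u=H(F_u|X_{u_{out}})$ satisfy \eqref{eq:dec}. By Lemma~\ref{lem:edge} they equal $\rho_u+I(F_u;Z_u|X_{u_{out}})\le\rho_u+\delta_u$. So $\gamma\le\delta$.

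For the lower bound, choose $u$ with $\delta_u=\delta$ and let $v=u_{out}$. We construct a function of $(A_u,X_v)$ for which $F_u$ determines $A_u$ and $v$ is $\alpha^2$-separating. If $v=r$, take $f=A_u$.

If $v$ is a relay, fix values $y_0$ of $X_v$ and $z_0$ of $Z_v$, and put
\[
\mu(a)=P(A_u=a,X_v=y_0,Z_v=z_0),\qquad \nu(a)=P(A_u=a,X_v\ne y_0,Z_v=z_0).
\]
Both are at least $\alpha$. Write the number of values of $A_u$ as $m(m+1)/2-j$ with $0\le j<m$. Form a left-aligned array with $m$ rows whose lengths are the elements of $\{0,\dots,m\}\setminus\{j\}$, in increasing order. Fill it row by row with the values of $A_u$, in nondecreasing order of $\mu$.

The $\mu$-masses of the rows then satisfy $\mu_{i+1}\ge\mu_i+\alpha$. Number the $m$ columns so that their $\nu$-masses satisfy $\nu_1\ge\dots\ge\nu_m\ge\alpha$. Let $f$ be the row number of $A_u$ if $X_v=y_0$, and its column number otherwise.

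A row and a column determine a cell. So $F_u$ determines $A_u$, and (S2) holds for $u$ with distance $2$. The partial results of the siblings are constant. For $i<l$,
\[
P(X_v=y_0|f=l,z_0)-P(X_v=y_0|f=i,z_0)
=\frac{\mu_l\nu_i-\mu_i\nu_l}{(\mu_i+\nu_i)(\mu_l+\nu_l)}\ge(\mu_l-\mu_i)\nu_i\ge\alpha^2,
\]
which gives (S1).

Suppose that $C_0\delta\le1$ and that the rates $\rho_w+t$ are achievable for this function. Lemma~\ref{lem:edge} gives $s_w\le t+o(1)$. Since $H(F_u|X_v)=\rho_u+\delta$, Claim~\ref{cl:dec} with $\cS=\{u\}$ gives $t\ge\delta-C_0|\cV|\delta t$. Hence $\gamma\ge\delta/(1+C_0|\cV|\delta)$.

It remains to show that $\gamma$ is at least some $\gamma_0>0$ when $C_0\delta\ge1$, since $\gamma_0\ge\delta/(1+\delta/\gamma_0)$. Otherwise there is a convergent sequence of such distributions along which $\gamma\to0$. Along it, \eqref{eq:sib} holds up to $|\cV|\gamma$. By Theorem~\ref{th:outer}, so do all the equalities \eqref{eq:zero} used in the proof of Theorem~\ref{th:any}.a, with $U$ of bounded cardinality. By compactness, these relations hold exactly for the limit distribution. That distribution is positive and has no cut values, so the same proof shows that it has $\delta=0$. This contradicts $C_0\delta\ge1$.
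\end{IEEEproof}

\appendix
\subsection{Proofs of Lemmas~\ref{lem:edge}--\ref{lem:sdpi}}\label{app:lem}
Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of the sources. Single-letter sources are those at time $Q$. The superscript $\setminus i$ omits time $i$.

\emph{Lemma~\ref{lem:edge}.} Put $W=(Q,M_u,\bZ_u^{\setminus Q})$. Then $W-A_u-Z_u$ and $nI(W;A_u|Z_u)\le H(M_u|\bZ_u)$. Some estimate $\psi(W,Z_u)$ equals $f$ except with probability $\varepsilon_n\to0$. The support lemma and compactness, applied to \eqref{eq:rho}, give the first statement.

Let $p$ be positive. For each fixed $z$, we have $\psi(W,z)=f(A_u,z)$ except with probability at most $\varepsilon_n/\min p$. By Fano's inequality,
\[
H(\bF_u|M_u,\bZ_u)\le nH(F_u|W)=o(n).
\]
The same argument with zero error shows that every $W$ in \eqref{eq:rho} determines $F_u$. Since $W=F_u$ is admissible, $\rho_u=H(F_u|Z_u)$. If instead $f$ depends only on $A_u$, both facts follow directly from $F_u=f$. Finally,
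\[
nR_u\ge H(M_u|\bZ_u)=I(M_u;\bF_u|\bZ_u)+ns_u=n\rho_u-o(n)+ns_u .
\]

\emph{Lemma~\ref{lem:single}.} Put $U_i=(M,O_1,\dots,O_{i-1},O'_{i+1},\dots,O'_n)$ and $T_i=(U_i,\bF)$, and let $U=(Q,U_Q)$ and $T=(Q,T_Q)$. The Markov chain holds because the sources are memoryless. For \eqref{eq:a},
\[
H(M|\bF,\bO')=\sum_iI(M,\bF^{\setminus i},(\bO')^{\setminus i},A^{i-1},O^{i-1};A_i,O_i|F_i,O'_i)\ge nI(T;A|F,O').
\]
For \eqref{eq:b}, telescope:
\[
H(\bF|M,\bO)-H(\bF|M,\bO')=\sum_i\big[H(\bF|U_i,O_i)-H(\bF|U_i,O'_i)\big]=n\big[I(T;O'|U)-I(T;O|U)\big].
\]
For \eqref{eq:c}, note that
\[
I(M;\bO'|\bO)\ge I(M,\bF;\bO'|\bO)-H(\bF|M,\bO).
\]
By the chain rule in reverse time order, the first term on the right is at least
\[
nI(T;O'|O)=n\big[I(U;O'|O)+I(T;O'|U,O)\big].
\]
By \eqref{eq:b}, $H(\bF|M,\bO)\le n[I(T;O'|U,O)-I(T;O|U,O')+\varepsilon]$. Subtract, and use that $F$ is a function of $T$.

\emph{Lemma~\ref{lem:sdpi}.} With $T_i=(M,\bK^{\setminus i},A^{i-1},O^{i-1})$,
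\[
I(M;\bO|\bK)\le\sum_iI(T_i;O_i|K_i)\le\eta\sum_iI(T_i;A_i,O_i|K_i)=\eta H(M|\bK).
\]
For the last statement, realize the channel with an independent coin that forces the output $\omega$ with probability $\alpha$. Reveal the coin and apply data processing.

\subsection{Proof of Claim~\ref{cl:path}}\label{app:path}
Let $z\ne z'$ be neighbors of $y_0$, and put $t=p(x_0|y_0,z)$ and $t'=p(x_0|y_0,z')$. We may assume $t>0$. Take a path $z=z_0,y_1,z_1,\dots,y_m,z_m=z'$ that avoids $y_0$.

Since $I(U;X,Y|F,Z)=0$, the law of $U$ is the same given any $(x,y,z_i)$ with $F=0$. Call it $\beta_i$. Then $P_{U|y_i,z_{i-1}}=\beta_{i-1}$ and $P_{U|y_i,z_i}=\beta_i$. Since $I(U;Z|Y)=0$, all the $\beta_i$ equal one law $\beta$.

Let $\kappa=P_{U|x_0,y_0}$. The equality $P_{U|y_0,z}=P_{U|y_0,z'}$ reads
\[
t\kappa+(1-t)\beta=t'\kappa+(1-t')\beta .
\]
If $t\ne t'$, then $\kappa=\beta$, so $U$ is independent of $(X,Y)$ given $Z=z$. Then $I(F;Y|U,Z=z)=I(F;Y|Z=z)$. This is positive, because $P(F=1|y_0,z)=t>0$ while $P(F=1|y_1,z)=0$. That contradicts \eqref{eq:zero}, so $t=t'$.

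\subsection{Proof of Claim~\ref{cl:dec}}\label{app:dec}
Write $Y=X_v$. The letter $C$ denotes constants that depend only on the tree, the alphabets, $\alpha$, and $\sigma$.

\emph{Step 1: the channels across $v$ are weak.} Let $A$ and $O'$ be the sources in two disjoint unions of components of the tree with $v$ removed, each possibly with $Y$ appended. One of the two unions consists only of subtrees $\Child(u)$, $u\in\In(v)$. The chain rule therefore gives $I(A;O'|Y)\le|\cV|\delta$.

Let $\Lambda_y$ be the channel from $A$ to $O'$ given $Y=y$. By Pinsker's inequality, each of its rows is within $\sqrt{2|\cV|\delta/\alpha}$ of $p_{O'|Y=y}$. The rows have a common support, on which their entries are at least $\alpha$. Bounding divergence by $\chi^2$-divergence, we get for any input laws $P,P'$,
\begin{equation}\label{eq:weak}
D(P\Lambda_y\|P'\Lambda_y)\le\frac{2|\cV|\delta}{\alpha^2}\|P-P'\|^2\le C\delta\min\{1,D(P\|P')\}.
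\end{equation}

\emph{Step 2: node $v$ nearly decodes.} We consider two cases together.
\begin{center}
\begin{tabular}{l|cccccc}
 & $A$ & $F$ & $M$ & $O$ & $O'$ & $K$\\\hline
Case 1 ($v\ne r$) & $A_v$ & $F_v$ & $M_v$ & $Y$ & $Z_v$ & $Z_v$\\
Case 2 ($u\in\In(v)$) & $A_u$ & $F_u$ & $M_u$ & $(Y,F_v)$ & $Z_u$ & $Y$
\end{tabular}
\end{center}
Let $s$ be $s_v$ or $s_u$, respectively. We show that
\begin{equation}\label{eq:near}
\tfrac1nH(\bF|M,\bO)\le C\delta s+o(1).
\end{equation}
By Lemma~\ref{lem:edge}, we may take $U,T$ from Lemma~\ref{lem:single} with $\varepsilon=o(1)$. Put
\[
\tau=I(T;A|F),\qquad \beta=I(T;O|U,K),\qquad e=P(F\ne\hat F),
\]
where $\hat F$ is the most likely value of $F$ given $U$. By \eqref{eq:a} and the last statement of Lemma~\ref{lem:sdpi},
\[
\tau=I(T;O'|F)+I(T;A|F,O')\le(1-\alpha)\tau+s,
\]
so $\tau\le s/\alpha$. In both cases the chain rule turns \eqref{eq:b} into
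\begin{equation}\label{eq:diff}
\tfrac1nH(\bF|M,\bO)\le I(T;O'|U,Y)-\beta+o(1).
\end{equation}

We first bound the positive term. For any input law $P'$ that depends only on $(U,Y)$,
\[
I(T;O'|U,Y)\le\mathbb E\,D(P_{A|T,Y}\Lambda_Y\|P'\Lambda_Y).
\]
Choose for $P'$ the conditional law $p_{A|F,Y}$ evaluated at $(\hat F,Y)$, or any input law if that is undefined. Apply \eqref{eq:weak}, using the bound $1$ when $F\ne\hat F$ and the divergence otherwise. This gives
\begin{equation}\label{eq:up}
I(T;O'|U,Y)\le C\delta\big(e+I(T;A|F,Y)\big)\le C\delta(e+\tau).
\end{equation}

Next we bound $e$. We have $I(F;O|U,K)\le\beta$ and $I(U;O|F,K)\le\tau$. Pinsker's inequality and the triangle inequality through $P_{O|U,F,K}$ give
\begin{equation}\label{eq:pin}
\mathbb E\,\|P_{O|U,K}-p_{O|F,K}\|^2\le4(\beta+\tau).
\end{equation}
Fix a value $\xi$ of $U$ with conditional error probability $e_\xi>0$. Let $a,b$ be the two most likely values of $F$ given $\xi$. Each has conditional probability at least $e_\xi/N$, where $N$ is the number of source configurations. By (S1) in Case 1 and (S2) in Case 2, there is a $k$ with $\|p_{O|a,k}-p_{O|b,k}\|\ge\sigma$. One of these two laws is at distance at least $\sigma/2$ from $P_{O|\xi,k}$.

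Since $U-A-K$ and $P(K=k|A)\ge\alpha$, each of $(a,k)$ and $(b,k)$ has probability at least $\alpha e_\xi/N$ given $\xi$. So the left-hand side of \eqref{eq:pin} is at least $\alpha\sigma^2e/(4N)$, and $e\le C(\beta+\tau)$.

With \eqref{eq:diff} and \eqref{eq:up}, this yields
\[
\tfrac1nH(\bF|M,\bO)\le C\delta(\beta+\tau)-\beta+o(1).
\]
When $C\delta\le1$, the terms in $\beta$ can be dropped, which proves \eqref{eq:near}.

For $v\neq r$, the message $M_v$ is a function of $(M_{\In(v)},\bY)$. For $v=r$, Fano's inequality replaces Case 1. Hence
\begin{equation}\label{eq:all}
H(\bF_{\In(v)}|M_{\In(v)},\bY)\le H(\bF_v|M_{\In(v)},\bY)+\sum_{u\in\In(v)}H(\bF_u|M_u,\bY,\bF_v)\le nC\delta\sum_ws_w+o(n).
\end{equation}

\emph{Step 3: the rates.} Let $\cS'=\In(v)\setminus\cS$. Then
\[
n\sum_{u\in\cS}R_u\ge I(M_{\cS};\bF_{\cS}|M_{\cS'},\bF_{\cS'},\bY)+H(M_{\cS}|M_{\cS'},\bF_{\In(v)},\bY).
\]
By the chain rule, the last term is at least $n\sum_{u\in\cS}s_u$. The first term is at least
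\[
nH(F_{\cS}|F_{\cS'},Y)-I(M_{\cS'};\bA_{\cS}|\bF_{\cS'},\bY)-H(\bF_{\In(v)}|M_{\In(v)},\bY).
\]
By \eqref{eq:weak}, Lemma~\ref{lem:sdpi} applies to $(A,K,O)=(A_{\cS'},(F_{\cS'},Y),A_{\cS})$ with $\eta=C\delta$. So
\[
I(M_{\cS'};\bA_{\cS}|\bF_{\cS'},\bY)\le C\delta\sum_{w\in\cS'}H(M_w|\bF_w).
\]
The same lemma gives
\[
H(M_w|\bF_w)=ns_w+I(M_w;\bZ_w|\bF_w)\le ns_w+(1-\alpha)H(M_w|\bF_w),
\]
that is, $H(M_w|\bF_w)\le ns_w/\alpha$. Combining these bounds with \eqref{eq:all} proves the claim.

\end{document}
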